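\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{que}[prop]{Question}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\X{\mathscr{X}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\In{\operatorname{in}}

\begin{document}

\title{Multiplicative Series and $2$-adic Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen proved that the multiplicative power series whose squares are multiplicative form a complex affine variety. We show that this variety is a disjoint union of finitely many points and punctured lines, and that along each line only the even part of the series changes, by a scalar factor. In particular, it is smooth of dimension one, and only finitely many series occur as the odd part of a solution. The main step is to prove that the odd part is always $2$-adically integral.
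\end{abstract}
\maketitle

\section{Introduction}

Consider the series
$$c\sum_{n\in\Z}q^{4n^2}+\sum_{n\ge 0}q^{(2n+1)^2},\qquad c\in\C^\times.$$
Its coefficients are multiplicative, and by the two-squares theorem so are those of its square, up to a constant factor. Here is a one-parameter family of series with a very restrictive property, obtained by rescaling the even part of a theta series. We will show that rescaling the even part is the only way in which series with this property can vary.

Let $\X$ be the set of series $f=c+\sum_{n\ge1}a_nq^n\in\C[[q]]$, with $c\ne0$ and $a_1=1$, such that, writing $f^2=c^2+2c\sum_{n\ge 1}b_nq^n$, both $n\mapsto a_n$ and $n\mapsto b_n$ are multiplicative. We always write
$$f=u+cE,$$
where $u=q+\cdots$ is odd and $E=1+\cdots$ is even.

The set $\X$ was introduced by Larsen \cite{L}. His main theorem is that truncation in degree $16$ identifies $\X$ with an affine variety. He exhibited nine one-parameter families and a number of further points, all modular forms or rational functions. Searches over small finite fields suggest that there are no others, but the dimension and the nature of the components were left open. When $f$ and $f^2$ are assumed to be Hecke eigenforms, the question is part of the classification of eigenform product identities \cite{D,G,J}. More recently, Xiong \cite{X} has used elimination theory to study multiplicative series whose product with a given Eisenstein series is multiplicative. Our result is that $\X$ has the shape which Larsen's examples predict.

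\begin{thm}\label{main}
Only finitely many pairs $(u,E)$ arise from elements of $\X$. The set $\X$ is the disjoint union of a finite set and finitely many punctured lines $\{u+cE\mid c\in\C^\times\}$, all defined over a number field. In particular, $\X$, with its reduced structure, is smooth of dimension $1$.
\end{thm}

We deduce this from an arithmetic statement about individual solutions.

\begin{thm}\label{integral}
For every $f\in\X$, the coefficients of $u$ and $E$ are algebraic numbers, integral at every place above $2$.
\end{thm}

Its proof begins with the following fact.

\begin{thm}\label{converge}
For every non-archimedean absolute value on $\C$, every $f\in\X$ converges on the open unit disk.
\end{thm}

We do not determine the number of points and lines, so the completeness of Larsen's list remains open.

The idea is that multiplicativity at $2$ gives a functional equation relating $u(q)^2$ to the series $u(q^{2^j})$. If $u$ is not $2$-adically integral, the first edge of its Newton polygon generates infinitely many further edges, each with half the slope of the one before. Multiplicativity at odd primes forces the exponents on these edges, with rare exceptions, to be prime powers. In residue characteristic $2$ squaring produces no cross terms, so these exponents can be followed from edge to edge until one of them has two prime factors. A $2$-adic integrality argument already appears in \cite[Proposition 6.8]{L}, for the roots of the polynomials governing sparse solutions. Machine computation enters our proof only through the results quoted from \cite{L} and a theorem of Dimitrov and Howe \cite{DH} on the binary digits of powers of $3$.

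We recall what we need from \cite{L} and derive the functional equations in \S2. Theorem~\ref{converge} is proved in \S3. Newton polygons are introduced in \S4, and \S5 and \S6 contain the case analysis showing that $u$ is integral. In \S7 we treat $E$, prove Theorems \ref{main} and \ref{integral}, and describe the lines more closely.

\section{Functional Equations}

Let $\P$ be the set of prime powers, and let $[n]g$ be the coefficient of $q^n$ in $g$. We put $a_0=c$.

\begin{thm}[Larsen]\label{larsen}
\textup{(a)} Truncation modulo $q^{17}$ is injective on $\X$, and its image is Zariski-closed in the space of polynomials of degree $\le16$ with non-zero constant term.

\textup{(b)} Suppose $f\in\X$ is neither linear nor $\frac\epsilon2+\sum_{n\ge1}\epsilon^{n+1}q^n$ with $\epsilon=\pm1$, and $k$ is sufficiently large. If $Z\in q^k\C[[q]]$ and $[n]Z=[n](fZ)=0$ for all $n\in[k,k+15]\setminus\P$, then $[k]Z=0$.
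\end{thm}

Part (a) is the main theorem of \cite{L}. Part (b) is obvious unless $k,k+1\in\P$. In that case, by \cite[Lemmas 4.3--4.5]{L}, it holds if the three matrices of \cite[Proposition 5.1]{L} have full rank. They do, outside the excluded series, by Lemma 5.2, Proposition 5.3, Lemma 5.4 and the last theorem of \S6 of \cite{L}.

Fix $f\in\X$, and put $w=uE=\sum_{m\text{ odd}}b_mq^m$. We write $u_j$, $w_j$, $E_j$ for $u(q^{2^j})$, $w(q^{2^j})$, $E(q^{2^j})$. With $\alpha_j=a_{2^j}$ and $\lambda_j=2cb_{2^j}$, multiplicativity gives
$$f=c+\sum_{j\ge0}\alpha_ju_j,\qquad f^2=c^2+\sum_{j\ge0}\lambda_jw_j.$$
Let $\pi_jg$ be the sum of the terms of $g$ whose exponent is exactly divisible by $2^j$. For $j\ge1$ we obtain
\begin{equation}\label{pij}
\lambda_ju_jE_j=\pi_j(u^2)+\sum_{l=1}^{j-1}\alpha_l^2\pi_j(u_l^2)+2\alpha_ju_j\Bigl(c+\sum_{k>j}\alpha_ku_k\Bigr).
\end{equation}

\begin{lem}\label{Hj}
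For $j\ge1$ we have $\pi_j(u^2)=u_jH_j$, where $H_j$ is a possibly infinite linear combination of $1,u_{j+1},u_{j+2},\ldots$. If $f$ converges on a disk $|q|<\rho\le1$, so does $H_j$.
\end{lem}

\begin{proof}
Use \eqref{pij} and induction, noting that $\pi_j(u_l^2)=u_jH_{j-l}(q^{2^l})$.
\end{proof}

We write $H=H_1$. Explicitly,
\begin{equation}\label{H}
H=\lambda_1E_1-2\alpha_1(cE-\alpha_1u_1)=1+\sum_{k\ge2}\eta_ku_k
\end{equation}
for certain constants $\eta_k$.

\section{The Radius of Convergence}

Fix a non-archimedean absolute value on $\C$, and a complete algebraically closed extension $K$ with value group $\R_{>0}$. Let $|g|_r=\sup_n|[n]g|r^n$. Theorem~\ref{converge} is clear for the series excluded in Theorem~\ref{larsen}(b), so assume $f$ is not one of them. There are finitely many possibilities for $(\P-k)\cap[0,15]$. By linear algebra there is therefore a constant $C$ such that, for all large $k$ and all $Z\in q^kK[[q]]$,
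\begin{equation}\label{window}
|[k]Z|\le C\max_{n\in[k,k+15]\setminus\P}\max\bigl(|[n]Z|,|[n](fZ)|\bigr).
\end{equation}

\begin{lem}
The radius of convergence $\rho$ of $f$ is positive.
\end{lem}

\begin{proof}
We show by induction that $|a_k|\le A^{k-16}$ for all $k\ge17$, if $A$ is large. We may assume $k$ is large. Take $Z=\sum_{n\ge k}a_nq^n$. For $k\le n\le k+15$,
$$2[n](fZ)=2cb_n-\sum_{i+j=n,\ i,j<k}a_ia_j.$$
Each product here is $O(A^{k-17})$, with a constant independent of $A$ and $k$. If $n\notin\P$, then $n=n_1n_2$ with $n_1,n_2$ coprime and $n_1+n_2\le k-17$, so $a_n$ and $b_n$ are also $O(A^{k-17})$. Now apply \eqref{window}.
\end{proof}

Suppose from now on that $\rho<1$. Factoring $n$ as above, with $n_1+n_2\le n/2+2$, we find $\theta>1$ such that
\begin{equation}\label{decay}
|a_n|\rho^n,\ |[n]f^2|\rho^n=o(\theta^{-n})\qquad(n\notin\P).
\end{equation}

\begin{lem}
The sequence $|a_n|\rho^n$ is bounded.
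\end{lem}

\begin{proof}
Let $r<\rho$, and let $N$ be the least odd index with $|a_N|r^N=|u|_r$. The coefficient of $q^{2N}$ shows that $|u|_r^2=|\pi_1(u^2)|_r$. The series $u_j$ and $E_j$ with $j\ge1$ converge beyond radius $\rho$, so \eqref{H} gives $|u|_r^2\le C'|E|_r$ with $C'$ independent of $r$. Suppose $|E|_r\to\infty$ as $r\to\rho$. Taking norms in \eqref{pij}, dividing by $|E|_r$ and passing to the limit, we get $|2c\alpha_j|\rho^{2^j}\le C'$ for every $j\ge 1$. With \eqref{decay}, this bounds $|E|_r$, a contradiction. Thus $|E|_r$ and $|u|_r$ are bounded.
\end{proof}

For the rest of this section we replace $f(q)$ by $f(\xi q)$, where $|\xi|=\rho$. Then $f$ has bounded coefficients and radius of convergence $1$. We use multiplicativity only through \eqref{window} and \eqref{decay}, which remain valid with a new $C$ and with $\rho=1$. Let $\T\subset K[[q]]$ be the Tate algebra of series whose coefficients tend to $0$. Call a series \emph{lacunary} if it has bounded coefficients and is supported on $\{2,4,8,\ldots\}$. The next lemma is a form of the classical digit-counting argument for such series.

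\begin{lem}\label{indep}
Lacunary series $\ell_1,\ldots,\ell_r$ which are $K$-linearly independent modulo $\T$ are algebraically independent over $\T$.
\end{lem}

\begin{proof}
Let $v_j\in K^r$ be the vector of their coefficients at $q^{2^j}$. Suppose $\Phi(\ell_1,\ldots,\ell_r)=0$, where $\Phi$ has degree $d\ge1$ and coefficients in $\T$. Choose $h$ such that the coefficient of $q^h$ in the leading form of $\Phi$ is a non-zero form over $K$, and let $B$ be its polarization. Consider the exponent $h+2^{j_1}+\cdots+2^{j_d}$, where $j_1<\cdots<j_d$. In any other expression for it as $h'$ plus at most $d$ powers of $2$, counting binary digits shows that $h'\to\infty$ as $j_1\to\infty$. Hence $B(v_{j_1},\ldots,v_{j_d})\to0$ as $j_1\to\infty$, uniformly in the other indices.

By hypothesis, $\lambda\mapsto\limsup_j|\lambda(v_j)|$ is a norm on the dual of $K^r$, so it is equivalent to the standard norm. Applying this to $j_d,\ldots,j_1$ in turn gives $B=0$, a contradiction.
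\end{proof}

\begin{lem}\label{tate}
We have $f\in\T$.
\end{lem}

\begin{proof}
Let $\F\subset K((q))$ be a field containing $\T$ and $u^2$, stable under $q\mapsto\zeta q$ for all roots of unity $\zeta$. We claim that if $u\notin\F$, then for infinitely many primes $p$,
\begin{equation}\label{kummer}
u(\zeta q)/u(q)\in\F\quad\text{whenever }\zeta^p=1.
\end{equation}
Indeed, if $M$ is a product of two distinct primes, $\sum_{\zeta^M=1}u(\zeta q)\in\T$ by \eqref{decay}. Square roots of elements in distinct square classes of $\F$ are linearly independent, so some $\zeta\neq1$ in this sum has $u(\zeta q)/u(q)\in\F$. Such $\zeta$, together with $1$, form a group, and the claim follows.

By \eqref{decay}, the even parts of $f$ and $f^2$ are $\ell+g$ and $\ell'+g'$, with $\ell,\ell'$ lacunary and $g,g'\in\T$. Thus
$$u^2=\ell'+g'-(\ell+g)^2.$$
Let $\F_0$ be the fraction field of $\T$. By Lemma~\ref{indep}, the lacunary series generate a polynomial ring over $\F_0$; let $\F$ be its fraction field. Suppose $\ell$ or $\ell'$ is not in $\T$. Then $u^2$ is a polynomial of degree $1$ or $2$ whose leading form has coefficients in $K$. It is squarefree: otherwise $\ell\notin\T$ and $u^2=-(\ell+g'')^2$ with $g''\in\F_0$, so $\ell+g''$ is odd and $\ell\in\F_0$, contrary to Lemma~\ref{indep}. In particular $u\notin\F$. For $\zeta$ as in \eqref{kummer}, the squarefree polynomials $u(\zeta q)^2$ and $u(q)^2$ have ratio in $\F_0$, and hence in $K$, by their leading forms. So $u(\zeta q)=\zeta u(q)$ for infinitely many $\zeta$. Then $u$ is a monomial, contradicting $u\notin\F$.

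Hence $\ell,\ell',u^2\in\T$. Suppose $u\notin\F_0$, and apply \eqref{kummer} to $\F_0$. The zeros of $u^2$ of odd order in the closed unit disk form a finite set which omits $0$ and is stable under rotations of arbitrarily large order. It is therefore empty. By Weierstrass preparation, $u^2$ is a square times some $V\in\T$ with $V(0)=1$ and $|V-1|_1<1$. Write $\log V=\sum c_nq^n\in\T$. For odd $p$ as in \eqref{kummer}, $V$ has the same square class as
$$\prod_{\zeta^p=1}V(\zeta q)=\exp\Bigl(p\sum_{p\mid n}c_nq^n\Bigr),$$
which is a square in $\T$ when $p$ is large. This contradiction shows $u\in\F_0$. As $\T$ is integrally closed, $u\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converge}]
Given $0<\epsilon<1$, choose $n_0>15/\epsilon$ such that for $n\ge n_0$ we have $|a_n|<\epsilon$ and, if $n\notin\P$, the quantities in \eqref{decay} are at most $\epsilon^2\theta^{-n}$. For $1<r<\theta$ there is a least $k\ge n_0$ with $|a_k|r^k\ge\epsilon$. Take $r$ so close to $1$ that $r^{n_0}\le2$ and $k>3n_0$. Expanding $[n]f^2$ gives
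\begin{equation}\label{linear}
|a_n|,\ \Bigl|2\sum_{i<n_0}a_ia_{n-i}\Bigr|\le\epsilon|a_k|r^{k-n}\qquad(2n_0<n\le k+15,\ n\notin\P).
\end{equation}

Let $\epsilon$ run through a sequence tending to $0$, and fix a non-principal ultrafilter. Bounded sequences in $K$, modulo those tending to $0$ along the ultrafilter, form a complete valued extension of $K$. For $h\le0$ let $X_h$ be the class of $a_{k+h}/a_k$. Then $|X_h|\le1$ and $X_0=1$. Bounded sequences indexed by $h\le 0$ form a $\T$-module under $(gX)_h=\sum_i([i]g)X_{h-i}$. Let $\Sigma$ be the set of $h\le0$ such that $k+h\in\P$ along the ultrafilter. Since $a_i\to0$, we may pass to the limit in \eqref{linear}, and we find that $X$ and $fX$ are supported on $\Sigma$. Similarly, \eqref{linear} and \eqref{window}, applied to $\sum_{n\ge k+h}a_nq^n$, show that
\begin{equation}\label{propagate}
X_{h'}=0\text{ for all }h'<h\quad\Longrightarrow\quad X_h=0.
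\end{equation}

At most one $h$ has $k+h$ a power of $2$ along the ultrafilter. So the elements of $\Sigma$ below some $h_0$ all have the same parity, and it follows that $(uX)_h=0$ for $h<h_0$. As $u$ is a polynomial times a unit of $\T$, the sequence $(X_h)_{h<h_0}$ satisfies a finite linear recurrence with constant coefficients. By the Chinese remainder theorem, runs of any given length of integers outside $\P$ occur with bounded gaps. Thus $(X_h)_{h<h_0}$ has arbitrarily long runs of zeros, and so vanishes. Now \eqref{propagate} contradicts $X_0=1$.
\end{proof}

\section{Newton Polygons}

Now let the absolute value extend the $2$-adic one. This section and the next two prove the following.

\begin{prop}\label{odd}
We have $|a_m|\le1$ for all odd $m$.
\end{prop}

Suppose not. By Theorem~\ref{converge}, $\log|a_m|/(m-1)$ attains a positive maximum over odd $m>1$. Choose the base of logarithms so that this maximum is $1$. For $t>0$ put
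$$\|g\|_t=\max_n(\log|[n]g|-nt),\qquad\phi(t)=\|u\|_t,\qquad\psi(t)=\|H\|_t.$$
We write $t=2^{-s}$ and call $s$ the \emph{time}. Choose $\xi_s\in K$ with $\log|\xi_s|=-t$ and $\xi_s^2=\xi_{s-1}$. The \emph{initial form} $\In_sg$ is the reduction of $g(\xi_sq)$, scaled to have norm $1$. It is a polynomial over a field of characteristic $2$, and identities between initial forms are understood up to scalars. Put
$$P_s=\In_su,\qquad\Lambda_s(q^2)=\In_sH,$$
and let $S_s$ and $L_s$ be the sets of exponents occurring in $P_s$ and $\Lambda_s$.

The series $P_s^2$ has only exponents $\equiv2\pmod4$, so $\pi_1(u^2)=u_1H$ gives
\begin{equation}\label{frob}
P_s(q)^2=(P_{s-1}\Lambda_s)(q^2),\qquad\psi(t)=2\phi(t)-\phi(2t).
\end{equation}
Thus $S_s$ is the set of exponents of $P_{s-1}\Lambda_s$. In particular, $S_s\subset S_{s-1}+L_s$, and \emph{every number with exactly one representation in $S_{s-1}+L_s$ lies in $S_s$}.

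For $s<0$ we have $S_s=\{1\}$ and $L_s=\{0\}$. The set $S_0=1+L_0$ consists of $1$ and at least one number $1+2^i$, with no elements of any other form. We choose $\xi_0$ so that $P_0(1)=0$. Then $P_n(1)=0$, and so $|S_n|\ge2$, for all integers $n\ge0$. By convexity, for $s<s'$,
\begin{equation}\label{mono}
\max S_s\le\min S_{s'},\qquad\max L_s\le\min L_{s'}.
\end{equation}
Consequently $\max S_{s-1}-\min S_{s-1}\le\min L_s$.

The $u_k$ have disjoint supports. So for $s>0$ there is a finite set $I_s$ of positive integers with
\begin{equation}\label{blocks}
\Lambda_s=\sum_{i\in I_s}c_iP_{s-i-1}(q^{2^i})\quad(c_i\ne0),\qquad L_s=\bigsqcup_{i\in I_s}2^iS_{s-i-1}.
\end{equation}
We call the sets $2^iS_{s-i-1}$ \emph{blocks}. We say $L_s$ is \emph{regular} if it consists of powers of $2$, that is, if $i>s-1$ for all $i\in I_s$.

When $\eta_{i+1}\ne0$, the function
$$D_i(s)=\tfrac12\bigl(\psi(t)-\|\eta_{i+1}u_{i+1}\|_t\bigr)$$
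is continuous and non-negative, and for $s>0$ it vanishes exactly when $i\in I_s$. If $L_\sigma=\{d\}$ and $2^iS_{\sigma-i-1}=\{d'\}$ for $s<\sigma<s'$, then
\begin{equation}\label{deficit}
D_i(s')-D_i(s)=(d-d')(2^{-s}-2^{-s'}).
\end{equation}

\begin{defn}
An integer $m$ is \emph{persistent by time $s$} if there is an integer $j$ with $0\le j\le s-2$, $m\in S_j\cap S_{j+1}$ and $1\in I_{j+2}$.
\end{defn}

Each $j$ accounts for at most one such $m$. If $S_j\cap S_{j+1}=\emptyset$, then $P_\sigma$ is not a monomial for some $\sigma\in(j,j+1)$, so by \eqref{frob} the same holds for all larger $j$.

\begin{lem}\label{prime}
\textup{(a)} If $mn\in S_s$, with $m,n>1$ coprime, then $m$ and $n$ are persistent by time $s$.

\textup{(b)} If $i\in I_s$ and $m\in S_{s-i-1}$, then $2^i\in L_{s-\log_2m}$.
\end{lem}

\begin{proof}
For odd $m>1$ with $a_m\ne0$, put $\Delta(t)=\phi(t)-\phi(mt)-\log|a_m|$. If $mt\ge1$, then $\phi(mt)=-mt$, so $\Delta(t)\ge0$, with equality exactly when $m\in S_s$. If $mt\le1$, choose $k\ge2$ with $\psi(mt)=\|\eta_ku_k\|_{mt}$. By \eqref{frob},
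\begin{equation}\label{super}
2\Delta(t)-\Delta(2t)=\psi(t)-\psi(mt)-\log|a_m|=2D_{k-1}(s)+\Delta(2^kt).
\end{equation}
By induction on $\lfloor s\rfloor$, we get $\Delta\ge0$ everywhere.

In (a), we have $\phi(t)=\log|a_m|+\log|a_n|-mnt\le\log|a_m|+\phi(mt)$. Hence $\Delta(t)=0$, and $n$ attains the maximum $\phi(mt)$, so $mt\le1$. Let $t'=2^{-s'}$ be the largest zero of $\Delta$ in $(0,1/m]$. By \eqref{super}, $D_{k-1}(s')=\Delta(2t')=\Delta(2^kt')=0$ for the corresponding $k$. By maximality, $m\in S_{s'-k}\cap S_{s'-1}$. So $s'-k\ge0$, and the open interval $(s'-k,s'-1)$ contains no integer. Thus $k=2$, $s'$ is an integer, and $m$ is persistent by time $s'\le s$. The same applies to $n$.

In (b) we may assume $m>1$. Put $k=i+1$. On $(t,2^kt)$ we have $-\phi'\ge m$, so
$$\log|\eta_k|=\bigl(\phi(t)-\phi(2t)\bigr)+\bigl(\phi(t)-\phi(2^kt)\bigr)\ge2^kmt.$$
Since $\psi(1)=0$, we also have $\log|\eta_k|\le2^k$. Hence $mt\le1$, and the middle member of \eqref{super} is non-negative. Therefore
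$$\psi(mt)\le\psi(t)-\log|a_m|=\log|\eta_k|-2^kmt,$$
which is the assertion.
\end{proof}

\section{Prime Powers}

For integers $n\ge0$, let $x_n<y_n$ be the two least elements of $S_n$, and let $d_n=\min L_n$. For $n\ge1$,
$$x_n=x_{n-1}+d_n,\qquad d_n\ge\max(d_{n-1},\,y_{n-1}-x_{n-1}).$$
Put $\delta=y_0-1$. It is a power of $2$, and $\delta+1\in\P$ by Lemma~\ref{prime}(a). By \cite[Lemma 4.3]{L}, either $\delta\in\{2,4,8,16\}$ or $\delta=2^{2^a}\ge256$. By Lemma~\ref{prime}(b), $2^i\ge\delta$ for all $i\in I_s$. Hence $L_n$ can be irregular only if
\begin{equation}\label{irreg}
\max(d_{n-1},\,y_{n-1}-x_{n-1})\le d_n\le2^ix_{n-1-i}
\end{equation}
for some $i$ with $\log_2\delta\le i\le n-1$.

\begin{lem}\label{step}
Suppose $L_s$ is regular with least element $d$, and $x<y$ are the two least elements of $S_{s-1}$. Then $S_s=S_{s-1}+L_s$, except that $x+2d$ may be missing if $x+d\in S_{s-1}$ and $2d\in L_s$. So the two least elements of $S_s$ are $(x+d,y+d)$, or else $d=y-x$ and they are $(y,y+2d)$.
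\end{lem}

\begin{proof}
Since $S_{s-1}\subset[x,x+d]$, only $x+2d$ can have two representations.
\end{proof}

We call these two moves a \emph{shift} and a \emph{doubling}. If $z\not\equiv z'\pmod3$ and $d$ is a power of $2$, then one of $z,z',z+d,z'+d$ is divisible by $3$. If all four are $1$ or prime powers, it is a power of $3$. We use this remark, together with the next lemma, without further comment.

\begin{lem}\label{three}
Suppose $z\equiv5,7\pmod8$, or
$$z\in\{1,3,9,11,17,19,25,27,41,43,49,59,73,81,89,113,137,241\}.$$
The only powers of $3$ obtained by adding to $z$ a positive multiple of $8$ with at most two binary digits $1$ are
\begin{gather*}
9=1+8,\qquad27=3+8+16=11+16=19+8,\\
81=1+16+64=9+8+64=17+64=41+8+32=49+32=73+8,\\
729=89+128+512,\qquad2187=11+128+2048.
\end{gather*}
\end{lem}

\begin{proof}
Powers of $3$ are $1$ or $3$ modulo $8$. By \cite[Theorem 1.1]{DH}, if $3^e$ has at most $22$ binary digits $1$, then $e\le25$. By \cite[Table 1]{DH}, if it has at most seven, then $e\le8$. Each listed $z$ has at most five, so it remains to inspect $3,\ldots,3^8$.
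\end{proof}

If $\delta\ge4$, there are no persistent numbers, so $S_s\subset\P$ for all $s>0$.

\begin{prop}
We have $\delta<256$.
\end{prop}

\begin{proof}
Otherwise $\delta\equiv1\pmod{255}$. We claim that $x_n=2^n\delta+1-\delta$ and $y_n=x_n+2^n\delta$ for all $n$. If this holds up to $n-1$, then \eqref{irreg} fails, so $L_n$ is regular. As $3\nmid x_{n-1}y_{n-1}$, a shift would give an equation $3^e=2^a+2^b+1-\delta$ with $a,b\ge8$. Modulo $256$ this gives $64\mid e$, so $3^e\equiv171\pmod{255}$. But $171$ is not a sum of two powers of $2$ modulo $255$. So the move is a doubling, proving the claim. When $2^n=2\delta^2$, we get $x_n=(\delta+1)(2\delta^2-2\delta+1)$, a product of coprime factors.
\end{proof}

\begin{prop}
We have $\delta=2$.
\end{prop}

\begin{proof}
Suppose $\delta\in\{4,8,16\}$. As long as the $L_n$ are regular, the possible successors of $(x_n,y_n)$ are as follows. The symbol $*d$ stands for shifts by at least $d$, none of which has a successor. We use that $d_n$ is non-decreasing, and that $d_n\ge2^n$ if $L_n$ is regular.
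$$\begin{array}{l|l}
(1,5)&(5,9),\ (5,13),\ (9,13)\\
(5,9)&(9,13),\ (9,17),\ {*8}\\
(9,13)&{*16}\\
(1,9)&(9,17),\ (9,25),\ (17,25),\ {*32}\\
(9,17)&(17,25),\ (41,49),\ (73,81),\ {*128}\\
(9,25)&(25,41),\ {*64}\\
(17,25)&(25,41),\ (81,89)\\
(41,49)&(73,81)\\
(73,81),\ (81,89)&{*512}\\
(1,17)&(17,49)\\
(17,49)&(49,81),\ (49,113),\ (81,113)\\
(49,81)&(81,113),\ {*64}\\
(81,113)&{*64}
\end{array}$$
The remaining pairs admit only doublings:
\begin{gather*}
(5,13),\ (13,29),\ (29,61),\ (61,125);\\
(25,41),\ (41,73),\ (73,137);\qquad(49,113),\ (113,241).
\end{gather*}
These chains stop because $253,265,497\notin\P$.

Every path ends, so there is a first $n$ for which $L_n$ is irregular. Condition \eqref{irreg} leaves the following possibilities for the pairs at times $0,\ldots,n-1$ and for an irregular block of $L_n$.
$$\begin{array}{l|l|l}
\text{pairs}&\text{block}&\text{in }S_n\\\hline
(1,5),(5,9),(9,13)&\{4,20\}&33\\
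(1,5),(5,9),(9,13),(25,29)&\{20,36\}&65\\
(1,5),(5,9),(9,17),(17,25)&\{8,40\}&65\\
&\{20,36\}&45\\
(1,5),(5,9),(9,17),(41,49),(73,81)&\{40,72\}&153\\
&\{36,68\}&117\\
(1,9),(9,25),(25,41),(41,73),(73,137)&\{72,200\}&145\\
(1,9),(9,17),(17,25),(25,41),(41,73)&\{72,136\}&145\\
\text{the preceding row, then }(73,137)&\{136,200\}&209\\
&\{144,272\}&217
\end{array}$$
In each row, $S_l=\{x_l,y_l\}$ for all $l<n$. This is automatic when $d_{l+1}=y_l-x_l$. Otherwise, at the first failure, $L_l$ would contain a power of $2$, at most $d_{l+1}$, besides those which the move requires. Each such power puts one of $21,33,69,105,201$ in $S_l$ or $S_{l+1}$. It now follows from \eqref{blocks} that the number in the last column has exactly one representation in $S_{n-1}+L_n$. None of these numbers is in $\P$.
\end{proof}

\section{The Case $\delta=2$}

Here we also need the equations of Lemma~\ref{Hj} with $j\ge2$. Let $u^{(1)},u^{(3)}$ be the parts of $u$ with exponents $1$ and $3$ modulo $4$, and put $R_s=P_s^{(1)}P_s^{(3)}$ in the same notation. Since $2u^{(1)}u^{(3)}=\sum_{j\ge2}u_jH_j$, for $j\ge2$ we have
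\begin{equation}\label{cross}
\pi_jR_s=0\quad\text{or}\quad\pi_jR_s=P_{s-j}(q^{2^j})\In_sH_j.
\end{equation}
If $s\le j$, the exponents of $\In_sH_j$ are $0$ or powers of $2$ greater than $2^j$. We also record a consequence of \eqref{irreg}: if $x_l<2^{l+1}$ for $l\le n-2$ and $d_n\ge2^n$, then $L_n$ is regular.

\begin{lem}\label{start}
We have $S_0=\{1,3\}$, and $S_1$ is $\{3,5\}$ or $\{3,7\}$.
\end{lem}

\begin{proof}
This is clear if $d_2=2$. Suppose $d_2\ge4$, so that $L_2$ is regular. We claim $\pi_2R_1=0$. If not, its exponents have the form $4+2^a$ with $a\ge3$. By \eqref{frob}, $\pi_2R_2$ has the same exponents as $(\pi_2R_1)\Lambda_2^2$. By \eqref{cross}, its least exponent $4+2^a+2d_2$ is $4$ plus a power of $2$, so $2^a=2d_2$. As $\deg R_1\le2\max S_1-2\le4d_2$, it follows that $\pi_2R_1$ is a monomial. Since $3\in S_0$, \eqref{cross} shows that $12+4d_2$ is an exponent of $\pi_2R_2$. Hence $d_2+4\in L_2$, so $d_2=4$ and $8\in L_2$. Now $12$ is an exponent of $R_1$, and $S_1$ has diameter at most $4$. Thus $5,7\in S_1$ and $15=7+8\in S_2$, contrary to Lemma~\ref{prime}(a).

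If $d_1\ge4$, the least exponent of $R_1$ is $4+2d_1$. If $d=\max L_1\ge8$, its greatest exponent is $4+2d$. Both contradict the claim, so $S_0=\{1,3\}$ and $3\in S_1\subset\{3,5,7\}$. The claim also excludes $S_1=\{3,5,7\}$.
\end{proof}

\begin{lem}\label{aux}
\textup{(a)} Let $j=3$, $4$ or $5$, and let $(x_{j-2},y_{j-2})$ be $(3,5)$, $(5,11)$ or $(13,19)$ respectively. In the last case assume $x_2\le7$. Then $d_{j-1}<2^j$.

\textup{(b)} If $x_2\le7$, $x_3\ge11$ and $16\in L_3$, then $\{23,27\}\not\subset S_3$.
\end{lem}

\begin{proof}
(a) Otherwise $L_{j-1}$ and $L_j$ are regular, and both moves are shifts. The least exponent of $R_j$ is $2^j+2d_{j-1}+2d_j$, so \eqref{cross} gives $d_{j-1}=d_j=d$. Take $z=5$, $5$ or $13$ respectively. One of $z+d\in S_{j-1}$ and $z+2d\in S_j$ is a multiple of $3$, and it is $5$ modulo $8$. But by Lemma~\ref{prime}(a), these sets lie in $\P$, except that they may contain $x_1x_2\le21$ when $j=5$.

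(b) Suppose $23,27\in S_3$. The set $L_4$ is regular, and $23+d_4\in S_4$. This excludes $d_4=16,32,64$, so $d_4\ge128$ and $L_5$ is regular. Neither $23$ nor $27$ becomes a power of $3$ on adding $d_4$ or $d_4+d_5$, a contradiction. Here again $x_1x_2$ is the only element outside $\P$ which Lemma~\ref{prime}(a) permits.
\end{proof}

\begin{prop}
We have $S_1\ne\{3,7\}$.
\end{prop}

\begin{proof}
Otherwise $L_1=\{2,4\}$, so $2\notin L_s$ for $s>1$. By Lemma~\ref{prime}(b), $1\in I_n$ with $n\ge2$ requires $x_{n-2}\ge2^{n-1}$. At each integer time considered below, either this fails or $L_n$ is regular. So there are no persistent numbers.

The set $L_2$ is regular. A doubling, or $d_2=8$, gives $15\in S_2$. If $d_2\ge16$, then $L_3$ is regular and no move is possible. So $(x_2,y_2)=(7,11)$. If $L_3$ is regular, the next pair is $(23,27)$, contrary to Lemma~\ref{aux}(b). Hence $\{4,12\}\subset L_3$ and $S_2=\{7,11\}$. No $d\ge32$ lies in $L_3$, since $7+d$ and $11+d$ cannot both be in $\P$. With $v=q^4$,
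$$P_2\Lambda_3=q^{11}(1+v)(1+\beta v+v^2+\beta'v^3)$$
for some $\beta,\beta'$. As $15\notin S_3$, we have $\beta=1$, and the product is $q^{11}(1+(1+\beta')v^3+\beta'v^4)$. By Lemma~\ref{aux}(b), $S_3$ is $\{11,27\}$ or $\{11,23\}$.

Suppose $S_3=\{11,27\}$. Then $d_4\ge16$ and $L_4$ is regular. If $d_4\ge32$, then $L_5$ is regular, and a move at time $5$ requires $d_4=128$, whereas $155\notin\P$. So $d_4=16$, and $(x_4,y_4)$ is $(27,43)$ or $(27,59)$. If $d_5$ is $32$ or $64$, one of $75,91,123$ lies in $S_5$. If $d_5\ge128$, then $L_6$ is regular and no move is possible. The values $d_5=24,28$ give $x_5=51,55$. Finally, if $d_5=16$, then $D_2(3)=0$ and \eqref{deficit} give
$$D_2(5)=\frac{16-12}{16}+\frac{16-28}{32}<0.$$

Suppose $S_3=\{11,23\}$. The values $d_4=12,16,32,64$ put $35,39,55,75$ respectively in $S_4$, so $d_4\ge128$. Let $s\in(3,4)$ be the last time with $12\in L_s$. Since $S_{s-1}=\{11\}$, the two least elements of $S_s$ are $23$ and $y$, where $y=25$ or $y=11+2^a$ with $16\le2^a\le d_4$. Irregular blocks at times $s+1$ and $s+2$ have least element at most $56$, so the next two moves are shifts by powers $d,d'\ge d_4$ of $2$. Thus $y+d$ or $y+d+d'$ is a power of $3$. This excludes $y=25$. Otherwise the power has at most six binary digits $1$ and is $11$ modulo $16$, so it is $2187$, and $2^a=128$. The other member of its pair is then $2071=19\cdot109$.
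\end{proof}

So $S_1=\{3,5\}$. In the remaining proofs $v=q^2$.

\begin{prop}
We have $d_2=2$.
\end{prop}

\begin{proof}
Otherwise $1\notin I_2$ and $S_1\cap S_2=\emptyset$, so there are no persistent numbers. By Lemma~\ref{aux}(a), $d_2=4$ and $(x_2,y_2)=(7,9)$. If $d_3=8$, then $x_3=15$. If $d_3\ge16$, then $L_3$ and $L_4$ are regular, and no move is possible at time $4$. So $d_3\le6$ and $S_2=\{7,9\}$. The block $\{4,12\}$ would put $21$ in $S_3$. Hence $d_3=6$, and
$$P_2\Lambda_3=q^{13}(1+v)(1+\beta v+v^2+O(v^5)).$$
As $15\notin S_3$, we get $\beta=1$ and $(x_3,y_3)=(13,19)$. By Lemma~\ref{aux}(a), $d_4\in\{12,14,16\}$. If $d_4=16$, then $35\in S_4$. In the other two cases $S_3=\{13,19\}$, and $S_4$ contains $39=19+20$ or $33=19+14$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
We now have $\{2,6\}\subset L_2$, and $3$ is persistent. If $L_2$ contains some $d\ge16$, then $L_3$ is regular. With $d'=\max L_3$, the numbers $3+d$, $5+d$, $3+d+d'$, $5+d+d'$ are then all in $\P$, which is impossible. Therefore
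\begin{align*}
P_1\Lambda_2&=q^5(1+v)(1+\beta v+v^2+\beta'v^3)\\
&=q^5\bigl(1+(1+\beta)(v+v^2)+(1+\beta')v^3+\beta'v^4\bigr).
\end{align*}

\emph{Case 1: $\beta'\ne0$.} We claim that for $n\ge2$ the least and greatest elements of $S_n$ are $2^{n+1}-3$ and $2^{n+2}-3$. If this holds up to $n$, then $d_{n+1}\ge2^{n+1}$ and $L_{n+1}$ is regular, so no new number becomes persistent. Adding any $d\in L_{n+1}$ to these two elements gives a multiple of $3$ which is $5$ modulo $8$, and which must be missing from $S_{n+1}$. By Lemma~\ref{step}, $L_{n+1}=\{2^{n+1},2^{n+2}\}$. This proves the claim, and gives $253\in S_6$, a contradiction.

In the other cases $\beta'=0$, so $S_2$ is $\{5,11\}$ or $\{5,7,9,11\}$.

\emph{Case 2: $\beta'=0$ and $d_3=6$.} Here $\{6,10\}\subset L_3$ and $5$ is persistent, so Lemma~\ref{prime}(a) permits $15$. It does not permit $21=11+10$, which must therefore have the second representation $5+16$. Thus $16\in L_3$ and $L_4$ is regular. If $7\in S_2$, then $23,27\in S_3$, contrary to Lemma~\ref{aux}(b). So $S_2=\{5,11\}$ and $11,15,17\in S_3$. Since $33\notin S_4$, we have $d_4\ge32$, and $L_5$ is regular. Following $15$ and $17$ through two shifts, we find that $d_4$ or $d_4+d_5$ is $64$. Then $x_4$ or $x_5$ is $75$, a contradiction.

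\emph{Case 3: $\beta'=0$ and $d_3\ge8$.} Here $L_3$ is regular and $S_2\cap S_3=\emptyset$, so $3$ is the only persistent number. As $5+d_3$ and $7+d_3$ are not both in $\P$, we have $S_2=\{5,11\}$. Two applications of Lemma~\ref{aux}(a) give $d_3=8$ and $d_4\in\{8,10,12,16\}$. The values $8,12,16$ put $21,39,35$ respectively in $S_4$. So $d_4=10$, and $\{10,22\}\subset L_4$.

There is a time $s\in(2,3)$ with $L_s=\{6,8\}$, and then $S_s=\{11,13\}$. We have $L_{s+1}\subset\{8,10\}$. Since $21\notin S_{s+1}$, equality holds and $S_{s+1}=\{19,23\}$. Now $D_1(s)=D_1(s+1)=0$, so with $t=2^{-s}$, \eqref{deficit} gives
$$(8-6)(t-\tfrac18)+(8-10)(\tfrac18-\tfrac t2)=0.$$
Thus $t=1/6$.

For $d\ge32$ a power of $2$, the numbers $19+d$ and $23+d$ are not both in $\P$. So $L_{s+2}$ consists of one or both of the blocks $\{22,26\}$ and $\{24\}$. From $D_3(s+1)=0$ we get $D_3(4)=(10-8)(\frac1{12}-\frac1{16})=\frac1{24}$. For $4<\sigma<s+2$ we have $L_\sigma\subset\{22,24\}$, so
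$$D_3(\sigma)\ge\tfrac1{24}-2\bigl(\tfrac1{16}-2^{-\sigma}\bigr)>0.$$
Hence $L_\sigma=\{22\}$ throughout this interval, and $D_3(s+2)=0$. It follows that $L_{s+2}=\{22,24,26\}$ and $S_{s+2}=\{41,43,47,49\}$.

At time $s+3=\log_248$ the irregular blocks are $\{38,46\}$, $\{44,52\}$, $\{40\}$ and $\{48\}$. The second is excluded by Lemma~\ref{prime}(b), as $4\notin L_\sigma$ for $\sigma=\log_2(48/11)>2$. If $38\in L_{s+3}$, then $85=47+38\in S_{s+3}$. Otherwise $L_{s+3}\subset8\Z$, so $43+d,47+d\in S_{s+3}$ for each $d\in L_{s+3}$. For $d=40$ and $48$ this gives $87$ and $91$. For $d\ge32$ a power of $2$, it gives a multiple of $3$ which is not a power of $3$. Every possibility is contradictory.
\end{proof}

\section{Points and Lines}

We keep the $2$-adic absolute value, and write $E=1+\sum_{k\ge1}\gamma_ku_k$, where $\gamma_k=\alpha_k/c$.

\begin{prop}\label{even}
We have $|\gamma_k|\le1$ for all $k$.
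\end{prop}

\begin{proof}
By Proposition~\ref{odd}, $H=\pi_1(u^2)/u_1$ is integral, so $|\eta_k|\le1$. Put $\sigma=2c\alpha_1$. Then \eqref{H} says that $\lambda_1=1+\sigma$ and
$$\sigma\gamma_k=(1+\sigma)\gamma_{k-1}-\eta_k\qquad(k\ge2).$$
This settles the case $\sigma=0$.

If $|\sigma|\ge1$, then $|\gamma_k|\le\max(1,|\gamma_1|)$ for all $k$. Suppose $|\gamma_1|>1$. The largest absolute value of a coefficient of $f$ is then first attained at some $n\in\{1,2\}$, so that of $f^2$ is attained at $2n$. But $|b_3|=|a_3+\gamma_1|>1$, so the coefficient at $6n$ is larger still, a contradiction.

If $0<|\sigma|<1$, put $\mu=(1+\sigma)/\sigma$, so that $|\mu|=|\sigma|^{-1}>1$. Solving the recurrence gives
$$\gamma_k=C\mu^k+\sigma^{-1}\sum_{l\ge1}\eta_{k+l}\mu^{-l}$$
for some $C\in K$, and the second term is integral. Suppose $C\ne0$. Since $w=uE$, for large odd $m$ we have $|b_m|\le|C||\mu|^{\lfloor\log_2m\rfloor}$, with equality if $m-1$ is a power of $2$. Take $l$ large and even. Multiplicativity applied to the coprime factorizations
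$$(2^l+1)(2^{l+1}+1)\qquad\text{and}\qquad2^{3l}+1=(2^l+1)(2^{2l}-2^l+1)$$
gives $|C|\le1$ and $|C|\ge|\mu|$ respectively, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
By Propositions \ref{odd} and \ref{even}, each coefficient of $u$ or $E$ has absolute value at most $1$ for every extension of the $2$-adic absolute value to $\C$. A transcendental number has absolute value greater than $1$ for some such extension, and so does an algebraic number which is not integral above $2$.
\end{proof}

\begin{prop}\label{lines}
Let $u+cE\in\X$. Then either $c$ is algebraic and $u+c'E\in\X$ only for $c'=\pm c$, or $u+c'E\in\X$ for all $c'\in\C^\times$. In the second case,
$$E=1+\gamma\sum_{j\ge1}u(q^{2^{rj}})$$
for some $\gamma\in\C$ and some integer $r\ge1$.
\end{prop}

\begin{proof}
Let $W$ be the space of possibly infinite linear combinations of $1,w_1,w_2,\ldots$. For $c'\ne0$, we have $u+c'E\in\X$ exactly when $u^2+c'^2E^2\in W$. This is a system of linear equations in $c'^2$, with algebraic coefficients by Theorem~\ref{integral}, and the dichotomy follows.

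In the second case $E^2\in W$. If $E=1$, take $\gamma=0$. Otherwise write $E=\gamma u_r+G(q^{2^r})$ with $\gamma\ne0$ and $G$ even. Then $\pi_r(E^2)=2\gamma u_rG(q^{2^r})$ is a multiple of $w_r=u_rE_r$. So $G=E$, that is, $E=\gamma u_r+E_r$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use Theorem~\ref{larsen}(a) to regard $\X$ as a variety. The coefficients of $u$ and $E$ in degrees at most $16$ are regular functions on it. The image of each is a constructible subset of $\C$ consisting of algebraic numbers, and is therefore finite. So there are finitely many possibilities for $(u,E)$ modulo $q^{17}$.

Fix one of them. The corresponding elements of $\X$ are determined by their constant terms $c$, which form a Zariski-closed subset of $\C^\times$. If this subset is infinite, it contains a transcendental number. By Proposition~\ref{lines}, the element with that constant term lies on a punctured line in $\X$, and this line accounts for every value of $c$. Thus $\X$ is a finite disjoint union of points and punctured lines, and only finitely many pairs $(u,E)$ occur.

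The isolated points, and the points with $c=1$ on the lines, have algebraic coefficients. Their truncations generate a number field. An automorphism of $\C$ fixing this field fixes the series themselves, because it preserves $\X$ and truncation is injective. Finally, the series $c+q$ show that there is at least one line.
\end{proof}

What remains of the classification problem is to identify the members of a finite set.

\begin{que}
Does every pair $(u,E)$ in Theorem~\ref{main} come from one of the solutions in \cite[\S3]{L} or from a Galois conjugate of one?
\end{que}

\end{document}
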